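\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\title{Generators of simple Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{statement}[1]{\par\smallskip\noindent{\bf #1.}\ \itshape}{\par\smallskip}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gtg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\csp}{\mathfrak{csp}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\nn}{\underline{n}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\renewcommand{\labelenumi}{\arabic{enumi}.}

\begin{abstract}
We give a short proof of Bois's theorem that a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $0$ or $p>3$ is generated by two elements. A single argument covers the graded Cartan type, filtered Cartan type and Melikian algebras. From the classification it takes only the components of degree $\leq 0$ of the associated graded algebra.
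\end{abstract}

\maketitle

\section*{Introduction}

Two elements suffice to generate any finite simple group \cite{Steinberg,AG}, and one of them may even be an arbitrary non-identity element \cite{GK}. For complex simple Lie algebras the corresponding facts are due to Kuranishi \cite{Kuranishi} and Ionescu \cite{Ionescu}. Kuranishi's method is to take a regular element $y$ of a Cartan subalgebra and a sum $x$ of root vectors; the summands of $x$ are then recovered by applying polynomials in $\ad y$.

In characteristic $p>3$ there are many more simple Lie algebras. Besides the classical ones, the classification \cite{PS06,PS08} lists the algebras of Cartan type, both graded and filtered, and the Melikian algebras in characteristic $5$. Their weight spaces may be large, so that polynomials in $\ad y$ no longer recover a basis. Working through this list, Bois \cite{Bois} proved the following result. \medskip

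{\bf Theorem A.} {\it Let $\FF$ be an algebraically closed field of characteristic $0$ or $p>3$. Every finite-dimensional simple Lie algebra over $\FF$ is generated by two elements.} \medskip

The stronger property in which one generator is prescribed holds for classical algebras but fails for most graded algebras of Cartan type \cite{Bois,Bois2}; we do not consider it here. Later work has carried Bois's method over to superalgebras \cite{TL} and has treated classical algebras over finite fields \cite{CJZ,CKS}. We know of no proof of Theorem A other than the original one.

That proof has two stages in the non-classical case. For a graded algebra $L=L_{-r}\oplus\cdots\oplus L_s$, it uses the facts that $L_s$ is irreducible, that $L_{-1}$ and $L_s$ generate $L$, and that $L_0$ acts in a restricted way. It also needs generators of $L_0$ and a type-by-type analysis of the weights of $L_s$ \cite[Section 4.1]{Bois}. For a filtered algebra, a torus is built from $p$-polynomials and compared with a torus of the graded algebra, and the conclusion is drawn from a lemma of Strade on filtered subalgebras \cite[Section 4.2]{Bois}.

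Our purpose is to show that all these steps can be dispensed with. The idea is that {\it the positive part of $L$ does not have to be generated}. A subalgebra of a simple Lie algebra is the whole algebra as soon as it contains a vector $c\neq0$ and supplements the normaliser of the line $\FF c$. When $c$ lies in the last term of a filtration, this normaliser contains everything of positive degree. So we only have to reach $c$ and the part of degree $\leq 0$, and Kuranishi's method does this provided that the weight of $c$ is not a root of the null component. Such a $c$ exists for a general reason: when $p>3$, every non-zero module over the null component has a weight which is not a root.

The shape of our generators, with $y$ in degree $0$ and $x$ made of terms of degrees $-1$, $0$ and $s$, is taken from \cite{Bois}. So is the idea of lifting $y$ to the filtered algebra; Bois credits Premet with the passage to the non-graded case. Lemma \ref{sum} is the Lie version of a familiar remark on products of two groups, and we claim no novelty for it. Our contribution is its use here, together with Lemma \ref{roots} and the direct lifting argument of Lemma \ref{lift}. Like Bois, we rely on the classification theorem. No result of \cite{Bois} is used.

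The paper has four sections. Section 1 gives a criterion for a simple filtered Lie algebra to be generated by two elements. Section 2 contains the lemma on weights and settles the classical case. In Section 3 we state what we need from the classification, and in Section 4 we apply the criterion to the non-classical algebras.

\section{Subalgebras generated by two elements}

Here $\FF$ is algebraically closed, with no restriction on its characteristic. Lie algebras and their modules are finite-dimensional throughout the paper, and $\FF\langle x,y\rangle$ stands for the subalgebra generated by $x$ and $y$.

\subsection{Sums of two subalgebras}

\subsubsection{} \label{sum}
For a non-zero element $c$ of a Lie algebra $L$, let
$$N(c)=\{z\in L \mid [z,c]\in\FF c\}$$
be the normaliser of the line $\FF c$. It is a subalgebra of $L$.

\begin{statement}{Lemma}
Let $L$ be simple and $c\in L$ non-zero. If a subalgebra $M$ contains $c$ and $M+N(c)=L$, then $M=L$.
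\end{statement}

\begin{proof}
Take an ordered basis of $L$ consisting of vectors of $M$ followed by vectors of $N(c)$. The Poincar\'e--Birkhoff--Witt theorem gives $U(L)=U(M)\,U(N(c))$. Since $c$ generates $L$ as an ideal, we have in the adjoint representation
$$L=U(L)\cdot c=U(M)\,U(N(c))\cdot c=U(M)\cdot c\subseteq M. \qedhere$$
\end{proof}

\subsection{Filtered Lie algebras}

\subsubsection{\bf Notation} \label{notation}
A filtration of a Lie algebra $L$ is a chain of subspaces
$$L=L_{(-r)}\supseteq\cdots\supseteq L_{(0)}\supseteq\cdots\supseteq L_{(s)}\neq 0 \qquad (r,s\geq0)$$
such that $[L_{(i)},L_{(j)}]\subseteq L_{(i+j)}$, where $L_{(i)}=L$ for $i<-r$ and $L_{(i)}=0$ for $i>s$. We write $G=\Gr(L)=\bigoplus_i G_i$ for the associated graded Lie algebra, with $G_i=L_{(i)}/L_{(i+1)}$. In particular $G_s=L_{(s)}$. A {\it lift} of $\xi\in G_i$ is an element of $L_{(i)}$ whose class is $\xi$.

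For a subspace $M\subseteq L$, let $\Gr(M)\subseteq G$ be spanned by the homogeneous elements having a lift in $M$. Then $\dim\Gr(M)=\dim M$, and $\Gr(M)$ is a subalgebra whenever $M$ is one.

If $T$ is a subspace of a Lie algebra acting on a module $W$, a {\it weight vector} of weight $\lambda\in T^*$ is a non-zero $w\in W$ such that $t\cdot w=\lambda(t)w$ for all $t\in T$. We do not require $T$ to act diagonally on $W$.

\subsubsection{} \label{lift}
Kuranishi's method applies to a filtered algebra once eigenspaces are replaced by generalised eigenspaces.

\begin{statement}{Lemma}
Let $L$ be a filtered Lie algebra and $T\subseteq G_0$ a subspace. Let $\xi_1,\ldots,\xi_n\in G$ be homogeneous weight vectors for $T$, with pairwise distinct weights. Then there are $x,y\in L$ such that $\FF\langle x,y\rangle$ contains a lift of each $\xi_j$.
\end{statement}

\begin{proof}
As $\FF$ is infinite, there is an $\eta\in T$ at which the $n$ weights take pairwise distinct values $a_1,\ldots,a_n$. Let $y$ be a lift of $\eta$. The operator $\ad y$ preserves the filtration and induces $\ad\eta$ on $G$, so each $a_j$ is an eigenvalue of $\ad y$.

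Let $\pi_j$ be the projection of $L$ onto the generalised eigenspace of $\ad y$ for $a_j$, along the other generalised eigenspaces. We have $\pi_j=f_j(\ad y)$ for some polynomial $f_j$, and $f_j(a_j)=1$ because $\pi_j$ fixes the eigenvectors for $a_j$. Hence $\pi_j$ preserves the filtration and induces $f_j(\ad\eta)$ on $G$, an operator which fixes $\xi_j$. Thus if $u_j$ is any lift of $\xi_j$, then so is $x_j=\pi_j(u_j)$. Put $x=x_1+\cdots+x_n$. Then $x_j=\pi_j(x)=f_j(\ad y)(x)$ belongs to $\FF\langle x,y\rangle$.
\end{proof}

\subsubsection{} \label{criterion}
The two lemmas combine into the following criterion.

\begin{statement}{Proposition}
Let $L$ be a simple Lie algebra with a filtration, and $T\subseteq G_0$ a subspace. Suppose that $c\in G_s$ and $\xi_1,\ldots,\xi_n\in G$ are homogeneous weight vectors for $T$ whose $n+1$ weights are pairwise distinct. If the subalgebra $A\subseteq G$ generated by $\xi_1,\ldots,\xi_n$ satisfies
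$$A+T+G_{>0}=G,$$
then $L$ is generated by two elements.
\end{statement}

\begin{proof}
Lemma \ref{lift} provides a subalgebra $M=\FF\langle x,y\rangle$ containing lifts of $c,\xi_1,\ldots,\xi_n$. So $A\subseteq\Gr(M)$, and $c\in M$ because $c\in G_s=L_{(s)}$ is its own unique lift. The normaliser $N(c)$ contains $L_{(1)}$, since $[L_{(1)},L_{(s)}]=0$. It also contains the lifts of the elements of $T$, since $c$ is a weight vector. Therefore
$$\Gr\big(M+N(c)\big)\supseteq A+T+G_{>0}=G.$$
Comparing dimensions gives $M+N(c)=L$, and Lemma \ref{sum} gives $M=L$.
\end{proof}

\section{Generators of classical simple Lie algebras}

In this section $\FF$ is algebraically closed of characteristic $p$, where $p=0$ or $p>3$. For $p=0$, congruences modulo $p$ are to be read as equalities.

\subsection{Roots and weights}

\subsubsection{} \label{chevalley}
Let $\Phi$ be a reduced root system. By a {\it Chevalley decomposition} of type $\Phi$ of a Lie algebra $\gtg$ we mean a decomposition
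$$\gtg=T\oplus\bigoplus_{\alpha\in\Phi}\FF e_\alpha,$$
with $T$ an abelian subalgebra, together with an additive map $\ZZ\Phi\to T^*$, $\alpha\mapsto\bar\alpha$, such that for all $t\in T$ and $\alpha,\beta\in\Phi$,
$$[t,e_\alpha]=\bar\alpha(t)e_\alpha,\qquad h_\alpha:=[e_\alpha,e_{-\alpha}]\in T,\qquad \bar\beta(h_\alpha)=\langle\beta,\alpha^\vee\rangle\,1_\FF .$$
The linear forms $\bar\alpha$, for $\alpha\in\Phi$, will be called the {\it roots} of $\gtg$.

The {\it classical} simple Lie algebras are obtained from the $\ZZ$-span of a Chevalley basis of a complex simple Lie algebra, of any type including the exceptional ones, by tensoring with $\FF$ and dividing by the centre \cite[Section 3.1]{PS06}. The Chevalley basis equips each of them with a decomposition as above. In characteristic $0$ every simple Lie algebra over $\FF$ is classical.

\subsubsection{} \label{roots}
The third part of the next lemma will replace all computations of weights in positive degree.

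\begin{statement}{Lemma}
Let $\gtg$ be a Lie algebra with a Chevalley decomposition.
\begin{enumerate}
\item The roots $\bar\alpha$, $\alpha\in\Phi$, are non-zero and pairwise distinct.
\item Twice a root is never a root.
\item Every non-zero $\gtg$-module contains a weight vector for $T$ whose weight is not a root.
\end{enumerate}
\end{statement}

\begin{proof}
Roots are non-zero because $\bar\alpha(h_\alpha)=2$. For $\alpha,\beta\in\Phi$, put $a=\langle\alpha,\beta^\vee\rangle$ and $b=\langle\beta,\alpha^\vee\rangle$. These integers lie between $-3$ and $3$, have the same sign, and satisfy $ab\leq4$; moreover $a=b=2$ only if $\alpha=\beta$ \cite[VI, \S1.3]{Bourbaki}.

Suppose that $\bar\beta=\bar\alpha$. Evaluating at $h_\beta$ and $h_\alpha$ gives $a\equiv b\equiv2 \pmod p$, so $a,b\in\{2,-3\}$. As $0\leq ab\leq 4$, we get $a=b=2$ and $\alpha=\beta$. This proves 1.

Suppose that $\bar\beta=2\bar\alpha$. The same evaluations give $2a\equiv2$ and $b\equiv4 \pmod p$. The first congruence forces $a=1$, so $b\in\{1,2,3\}$, which contradicts the second. This proves 2.

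As $T$ is abelian, a non-zero $\gtg$-module contains a weight vector $w$. If its weight is a root $\bar\alpha$, then
$$0\neq 2w=h_\alpha w=e_\alpha(e_{-\alpha}w)-e_{-\alpha}(e_\alpha w).$$
So one of $e_{-\alpha}w$ and $e_\alpha w$ is non-zero. It is a weight vector of weight $0$ or $2\bar\alpha$, and neither of these is a root.
\end{proof}

\subsection{The classical case}

\subsubsection{} \label{classical}
We recover the known result for classical algebras as the simplest instance of the criterion.

\begin{statement}{Theorem}
Every classical simple Lie algebra over $\FF$ is generated by two elements.
\end{statement}

\begin{proof}
Use the trivial filtration, for which $r=s=0$ and $G=G_0=L$. In Proposition \ref{criterion}, take the $e_\alpha$ for the $\xi_j$ and any non-zero element of $T$ for $c$. Their weights are pairwise distinct by Lemma \ref{roots}, part 1.
\end{proof}

\section{Non-classical simple Lie algebras}

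From now on the algebraically closed field $\FF$ has characteristic $p>3$.

\subsection{The classification and the natural filtration}

\subsubsection{} \label{classification}
We quote the classification from \cite[Theorem 7]{PS06}; its proof is completed in \cite{PS08}. The filtered algebras of Cartan type are understood to include the graded ones.

\begin{statement}{Theorem {\rm (Block--Wilson--Premet--Strade)}}
Up to isomorphism, the simple Lie algebras over $\FF$ are the classical algebras, the filtered algebras of Cartan type and, if $p=5$, the Melikian algebras.
\end{statement}

\subsubsection{} \label{structure}
The Cartan type and Melikian algebras carry a natural filtration. We need only the following standard description of its non-positive part; see \cite[Sections 4.2 and 4.3]{Strade}, and also \cite[Chapter 2]{BGP} for the graded algebras. Here $\csp(V)=\gsp(V)\oplus\FF\,\mathrm{id}_V$.

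\begin{statement}{Proposition}
Let $L$ be a simple Lie algebra of Cartan or Melikian type, with its natural filtration. Put $G=\Gr(L)$ and $V=G_{-1}$.
\begin{enumerate}
\item The subalgebra $G_{<0}$ is generated by $V$, and $V\neq0$.
\item The action of $G_0$ on $V$ is faithful, and its image is $\gl(V)$, $\gsl(V)$, $\gsp(V)$ or $\csp(V)$.
\end{enumerate}
\end{statement}

For the reader's convenience, here are the data for the graded algebras.
$$
\begin{array}{c|ccccc}
 & W(m,\nn) & S(m,\nn) & H(2k,\nn) & K(2k+1,\nn) & \text{Melikian}\\ \hline
r & 1&1&1&2&3\\
\dim V & m&m&2k&2k&2\\
G_0 & \gl(V)&\gsl(V)&\gsp(V)&\csp(V)&\gl(V)
\end{array}
$$
A simple filtered algebra of type $X\in\{W,S,H,K\}$ satisfies the compatibility property $X(m,\nn)^{(\infty)}\subseteq\Gr(L)\subseteq X(m,\nn)$, where $(\infty)$ denotes the last term of the derived series \cite[Section 4.2 and (6.2.2)]{Strade}. The two outer algebras coincide in degrees $\leq0$, so the same table applies to it.

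\subsection{The natural module}

\subsubsection{} \label{natural}
Let $\dim V\geq2$ and let $\gtg$ be one of $\gl(V)$, $\gsl(V)$, $\gsp(V)$, $\csp(V)$. Fix a basis of $V$, symplectic in the last two cases. The subalgebra $T$ of diagonal matrices in $\gtg$ and the usual root vectors $e_\alpha$ form a Chevalley decomposition of type $A$ or $C$. Each $h_\alpha$ is a diagonal matrix with entries in $\{0,1,-1\}$, in which both $1$ and $-1$ occur.

\begin{statement}{Lemma}
\begin{enumerate}
\item The only subspaces of $V$ stable under all the $e_\alpha$ are $0$ and $V$.
\item The module $V$ has at least two distinct weights, and none of its weights is a root.
\end{enumerate}
\end{statement}

\begin{proof}
The $e_\alpha$ generate $\gsl(V)$ or $\gsp(V)$, and both act irreducibly on $V$. The weights of $V$ are those of the basis vectors. Two of them differ because $h_\alpha$ is not scalar. None of them equals a root $\bar\alpha$, because $\bar\alpha(h_\alpha)=2$ and $2\notin\{0,1,-1\}$ in $\FF$.
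\end{proof}

\section{Generators of non-classical simple Lie algebras}

We keep the assumptions of Section 3 on $\FF$.

\subsection{Cartan type and Melikian algebras}

\subsubsection{} \label{nonclassical}
Graded and filtered algebras can now be treated together.

\begin{statement}{Theorem}
Every simple Lie algebra $L$ of Cartan or Melikian type over $\FF$ is generated by two elements.
\end{statement}

\begin{proof}
Let $G$ and $V$ be as in Proposition \ref{structure}.

Assume first that $\dim V=1$. Then $G_{<0}=V$, so $L_{(0)}$ has codimension one in $L$. Also $\dim G_0\leq1$, so $G_0$ has an eigenvector $c$ in $G_s=L_{(s)}$, and $L_{(0)}\subseteq N(c)$. For any $x\notin L_{(0)}$, Lemma \ref{sum} gives $\FF\langle x,c\rangle=L$.

Assume now that $\dim V\geq2$, and write $G_0=T\oplus\bigoplus_\alpha\FF e_\alpha$ as in \ref{natural}. By Lemma \ref{roots}, part 3, the non-zero $G_0$-module $G_s$ contains a weight vector $c$ whose weight $\mu$ is not a root. By Lemma \ref{natural}, part 2, there is a weight vector $v\in V$ whose weight is neither $\mu$ nor a root. The roots being pairwise distinct, the homogeneous vectors
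$$c,\qquad v,\qquad e_\alpha\quad(\alpha\in\Phi)$$
have pairwise distinct weights.

Let $A\subseteq G$ be the subalgebra generated by $v$ and the $e_\alpha$. It contains $V$ by Lemma \ref{natural}, part 1, and hence it contains $G_{<0}$. Since it also contains every $e_\alpha$, we have $A+T+G_{>0}=G$. Proposition \ref{criterion} now shows that $L$ is generated by two elements.
\end{proof}

\subsubsection{\bf Proof of Theorem A}
Classical algebras, and with them all simple Lie algebras of characteristic $0$, are covered by Theorem \ref{classical}. By Theorem \ref{classification}, all the remaining simple Lie algebras are covered by Theorem \ref{nonclassical}. \qed

\subsection{Remarks}

\subsubsection{\bf Explicit generators}
Suppose that $\dim V\geq2$. If $L$ is one of the graded algebras, the proof gives the pair
$$x=v+\sum_{\alpha\in\Phi}e_\alpha+c,\qquad y=\eta,$$
where $\eta$ is any element of $T$ separating the weights of the summands of $x$. In the filtered case, $y$ is any lift of $\eta$, and each summand is replaced by a lift lying in a generalised eigenspace of $\ad y$.

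\subsubsection{\bf Infinite fields}
As observed in \cite[1.2.2]{Bois}, Theorem A passes to any Lie algebra $L$ over an infinite field $K$ of characteristic $\neq2,3$ such that $L\otimes_K\overline K$ is simple. Indeed, choose Lie monomials in two variables whose values at some generating pair form a basis of $L\otimes_K\overline K$. The determinant of their values is a non-zero polynomial function of the pair. As $K$ is infinite, it does not vanish identically on $L\times L$.

\end{document}
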